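\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\wM}{{\widetilde M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Periodic Potentials Small in $L\log L$]{Spectra of Discrete Two-Dimensional Periodic Schr\"odinger Operators with Potentials Small in $L\log L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

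\begin{abstract}
We prove the discrete Bethe--Sommerfeld theorem on $\Z^2$ with a constant that does not depend on the period. If $V$ is periodic with $N$ sites per cell, and the sum of $|V|\log(2+N|V|)$ over one cell is below an absolute constant, then the spectrum of $\Delta+V$ has at most one gap, and it has none unless the period lattice is even. The logarithmic weight is optimal. It follows that the best constant in the theorem of Embree and Fillman has exact order $1/(pq)$ for all even periods $p$ and $q$. We also bound the location and the number of the gaps for periodic potentials of any size.
\end{abstract}

\maketitle

\section{Introduction}

In one dimension, a generic periodic potential opens every possible spectral gap, however weak it is. In higher dimensions the bands overlap, and a potential needs a definite strength to separate them. This paper asks how much strength is needed on the square lattice, and how it should be measured.

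We consider the operators
\[
H=\Delta+V,\qquad [\Delta\psi]_x=\sum_{|y-x|=1}\psi_y,\qquad [V\psi]_x=V_x\psi_x,\qquad \psi\in\ell^2(\Z^2),
\]
where $V:\Z^2\to\R$ is periodic with respect to a lattice $\Lambda\subset\Z^2$ of finite index $N$. Let $\Gamma$ be a fundamental domain, so that $\#\Gamma=N$. The lattice is \emph{even} if $\gamma_1+\gamma_2$ is even for all $\gamma\in\Lambda$. When $\Lambda=p\Z\times q\Z$ we call $V$ $(p,q)$-\emph{periodic}; then $N=pq$, and $\Lambda$ is even exactly when $p$ and $q$ are. We measure $V$ by
\[
M(V)=\sum_{x\in\Gamma}\min\big\{1,\ |V_x|\log(2+N|V_x|)\big\}.
\]
Our main result is the following.

\begin{theorem}\label{t:main}
There is an absolute constant $c_0>0$ such that, for every $\Lambda$ and every $\Lambda$-periodic $V$ with $M(V)\le c_0$:
\begin{enumerate}
\item[{\rm(1)}] $\sigma(H)$ has at most two connected components, and a gap can only lie in $(-1/N,1/N)$.
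\item[{\rm(2)}] If $\Lambda$ is not even, then $\sigma(H)$ is an interval.
\end{enumerate}
\end{theorem}

The hypothesis holds when $\|V\|_\infty\le c/N$, and also when $\sum_\Gamma|V_x|\le c/\log(2N)$. The next theorem shows that it is sharp.

\begin{theorem}\label{t:sharp}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[{\rm(1)}] For every even lattice with $N\ge4$, there is a $\Lambda$-periodic $V$ with $\|V\|_\infty\le C/N$ such that $\sigma(H)$ has at least three components.
\item[{\rm(2)}] Whenever $C/p^2\le h\le1$, there is a $(p,p)$-periodic $V$ with values in $\{0,\pm h\}$ and $M(V)\le C$ such that $\sigma(H)$ has at least three components.
\end{enumerate}
\end{theorem}

By part (2), the weight defining $M$ cannot be lowered by more than a constant factor at any height between $C/N$ and $1$. Our method also applies with no smallness assumption.

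\begin{theorem}\label{t:large}
There is an absolute constant $C$ such that, for every periodic $V$, the spectrum of $H$ contains each $E\in[-4,4]$ with
\[
\dist(E,\{-4,0,4\})\ge C(1+M(V))^4/N,
\]
and has at most $C(1+M(V))^4\log(2N)$ components.
\end{theorem}

These are discrete relatives of the Bethe--Sommerfeld conjecture, according to which a periodic Schr\"odinger operator on $\R^d$, $d\ge2$, has finitely many gaps; see \cite{DT} for $d=2$ and \cite{P} for smooth potentials in all dimensions. On $\Z^2$, Kr\"uger \cite{K} showed that small potentials with coprime periods open no gaps, and that $\delta(-1)^{x_1+x_2}$ opens a gap for every $\delta\neq0$. Embree and Fillman \cite{EF} proved that for each $(p,q)$ there is $C_{(p,q)}>0$ such that $\|V\|_\infty\le C_{(p,q)}$ forces at most two components, and only one if $p$ or $q$ is odd. Han and Jitomirskaya \cite{HJ} extended this to $\Z^d$, Filonov and Kachkovskiy \cite{FK} treated all period lattices that are not even, and Fillman and Han \cite{FH} treated several other planar graphs. In these papers smallness is measured in the uniform norm, and the admissible size is an unspecified function of the period. Our theorems give that function, up to absolute constants, for all even periods.

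\begin{coro}\label{c:ls}
For $1\le s\le\infty$, let $C^s_{(p,q)}$ be the infimum of $\|V\|_{\ell^s(\Gamma)}$ over the $(p,q)$-periodic potentials for which $\sigma(H)$ has more than two components. If $p$ and $q$ are even and $s>1$, then
\[
C^s_{(p,q)}\asymp (pq)^{\frac1s-1},
\]
with constants depending only on $s$. Moreover, $C^1_{(p,p)}\asymp1/\log p$ for $p\ge2$.
\end{coro}

\begin{proof}
Put $t=N^{1-1/s}\|V\|_s$. For $1<s<\infty$, the inequality $\log(2+y)\le C_s(1+y^{s-1})$ gives $M(V)\le C_s(t+t^s)$. For $s=\infty$ we have $M(V)\le t\log(2+t)$, and for $s=1$ we have $M(V)\le t\log(2+Nt)$. So Theorem~\ref{t:main} gives the lower bounds. The upper bounds come from Theorem~\ref{t:sharp}, with $h=1/p$ when $s=1$ and $p$ is large.
\end{proof}

Two matters are not settled here. For very elongated lattices that are not even, the hypothesis of Theorem~\ref{t:main} need not be optimal: when $p=1$, the spectrum is an interval whenever $\|V\|_\infty<2$. Also, we do not know the best exponent in Theorem~\ref{t:large}, or whether its logarithm is needed.

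Section~\ref{sec:review} collects the facts we need about periodic operators and the free Laplacian. Theorems~\ref{t:main} and~\ref{t:large} are proved in Section~\ref{sec:proof}, and Theorem~\ref{t:sharp} in Section~\ref{sec:sharp}. Throughout, $c$ and $C$ are positive constants that may change from line to line; they are absolute unless they carry a parameter as a subscript.

\section{Discrete Periodic Operators: Preliminaries}\label{sec:review}

\subsection{Periodic Operators and Gap Labels}

Let $\T^2=(\R/2\pi\Z)^2$ carry its Haar probability measure, and put
\[
\xi(k)=2\cos k_1+2\cos k_2,\qquad \Lambda^\perp=\{k\in\T^2:e^{ik\cdot\gamma}=1\text{ for all }\gamma\in\Lambda\}.
\]
For $\theta\in\T^2$, let $\Hi_\theta$ be the space of $\psi:\Z^2\to\C$ with $\psi_{x+\gamma}=e^{i\theta\cdot\gamma}\psi_x$ for $\gamma\in\Lambda$, with the norm of $\ell^2(\Gamma)$. Write $H_\theta$ and $\Delta_\theta$ for the actions of $H$ and $\Delta$ on $\Hi_\theta$. The functions $N^{-1/2}e^{ik\cdot x}$, $k\in\theta+\Lambda^\perp$, form an orthonormal eigenbasis of $\Delta_\theta$ with eigenvalues $\xi(k)$. Floquet theory gives $\sigma(H)=\bigcup_\theta\sigma(H_\theta)$; see \cite{FK,K}.

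Let $n_V(E,\theta)$ be the number of eigenvalues of $H_\theta$ in $(E,\infty)$. If $E\notin\sigma(H)$, this number is independent of $\theta$, and we call it the \emph{label} of $E$. Distinct components of $\R\setminus\sigma(H)$ have distinct labels, and the unbounded ones have labels $0$ and $N$. Conjugation by $(-1)^{x_1+x_2}$ gives $\sigma(\Delta+V)=-\sigma(\Delta-V)$, so it suffices to study $E\ge0$.

\subsection{The Fermi Sea of the Laplacian}

A point of $\Z^2$, whether called $x$ or $\gamma$, has diagonal coordinates
\[
u=\gamma_1+\gamma_2,\qquad v=\gamma_1-\gamma_2.
\]
Define the real numbers $F_E(\gamma)$ and $\rho_E(\gamma)$ by
\[
F_E(\gamma)=\int_{\xi(k)>E}e^{ik\cdot\gamma}\,dk=\int_E^\infty\rho_{E'}(\gamma)\,dE'.
\]
Translation by $(\pi,\pi)$ shows that $|\rho_{-E}(\gamma)|=|\rho_E(\gamma)|$. For $0<E<4$ put $z=E/4$ and $r=\sqrt{1-z}$. If $k=(a+b,a-b)$, then $\xi(k)=4\cos a\cos b$. Hence
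\begin{equation}\label{eq:F}
F_E(\gamma)=\frac1{2\pi^2}\int_\Omega e^{i(ua+vb)}\,da\,db,
\end{equation}
where $\Omega=\{(a,b):|a|,|b|<\pi/2,\ \cos a\cos b>z\}$. As $E\to0$, this set degenerates to a square, and it has to be viewed at many scales. For $\gamma\in\Z^2$, put
\[
\|\gamma\|_\tau=\max\{\tau|u|,\ z|v|/\tau\},\qquad m(\gamma)=\min_{z\le\tau\le1}\|\gamma\|_\tau .
\]
If the minimum is attained at $\tau=e^{t_0}$, then
\begin{equation}\label{eq:vee}
\|\gamma\|_{e^t}=m(\gamma)\,e^{|t-t_0|},\qquad \log z\le t\le0.
\end{equation}

The first lemma is the classical asymptotic formula for the Fourier transform of a convex body (cf.\ \cite{Herz}). We include a proof because we need uniformity in $E$.

\begin{lemma}\label{l:caps}
There is an absolute constant $L_0$ such that, if $0<E<4$ and $r\,m(\gamma)\ge L_0$, then
\[
\max\{|F_E(\gamma)|,\ |F_E(2\gamma)|\}\asymp z\,r^{1/2}\,m(\gamma)^{-3/2}.
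\]
\end{lemma}

\begin{proof}
The set $\Omega$ is a sublevel set of the strictly convex function $\Phi=-\log\cos a-\log\cos b$. Let $ua+vb$ attain its maximum $T$ on $\overline\Omega$ at $(a_0,b_0)$. Then $(u,v)=\lambda(\tan a_0,\tan b_0)$ with $\lambda>0$. Substitute $a=a_0+ry_1\cos a_0$ and $b=b_0+ry_2\cos b_0$. For $|y|\le1/2$ we have $\cos a\ge\frac12\cos a_0$ and $\cos b\ge\frac12\cos b_0$, so Taylor's formula gives, with an absolute implied constant,
\begin{equation}\label{eq:taylor}
\frac{\Phi-\Phi(a_0,b_0)}{r^2}=\nu\cdot y+\tfrac12|y|^2+O(|y|^3),\qquad \nu=\frac{(\sin a_0,\sin b_0)}r .
\end{equation}
From $\cos a_0\cos b_0=z$ we get $1\le|\nu|\le2$ and $da\,db=r^2z\,dy$. Moreover, $ua+vb=T+L\,\nu\cdot y/|\nu|$ with $L=\lambda r^2|\nu|$.

We claim that $L\asymp r\,m(\gamma)$. By symmetry, assume $|\sin a_0|\ge|\sin b_0|$. At $\tau_0=\cos a_0$ we have $\|\gamma\|_{\tau_0}=\lambda|\sin a_0|\asymp L/r$. For $\tau\ge\tau_0/2$ we have $\tau|u|\ge\frac12\|\gamma\|_{\tau_0}$. If $z\le\tau<\tau_0/2$, then $\cos b_0<1/2$, so $z|v|/\tau\ge2\lambda|\sin b_0|\ge\lambda$. This proves the claim.

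Let $g$ be the density of the image of area measure on $\Omega$ under $(a,b)\mapsto T-ua-vb$. It is concave on $[0,2T]$ and symmetric about $T$. Computing the lengths of chords from \eqref{eq:taylor}, we find that $T\ge cL$ and that, uniformly as $t/L\to0$,
\[
g(t)=A\sqrt t\,(1+o(1)),\qquad A=2\sqrt{2|\nu|}\,r^2zL^{-3/2}\asymp z\,r^{1/2}m(\gamma)^{-3/2}.
\]
Integration by parts gives $\pi^2F_E(\gamma)=\int_0^Tg'(t)\sin(T-t)\,dt$. Fix a large $X$. As $g'$ is nonnegative and decreasing on $(0,T)$, the integral over $[X,T]$ is at most $2g(X)/X=O(AX^{-1/2})$ in modulus once $L$ is large. On $[0,X]$ we may replace $g$ by $A\sqrt t$ with an error $o(A)$ as $L\to\infty$, by another integration by parts. Letting $X\to\infty$, we obtain, uniformly as $L\to\infty$,
\[
\pi^2F_E(\gamma)=\tfrac{\sqrt\pi}2A\big(\sin(T-\tfrac\pi4)+o(1)\big).
\]
Doubling $\gamma$ doubles $T$ and $L$. Since $\sin(T-\frac\pi4)$ and $\sin(2T-\frac\pi4)$ have no common zero, the lemma follows.
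\end{proof}

To handle vectors with small $m(\gamma)$, and to bound $\rho_E$, define
\[
I_E(\gamma)=\int_z^1(1+\|\gamma\|_\tau)^{-1/2}\,\frac{d\tau}\tau,\qquad
\ell_E(\gamma)=\int_z^1\one_{\{\|\gamma\|_\tau\le1\}}\,\frac{d\tau}\tau .
\]

\begin{lemma}\label{l:dos}
We have $\rho_E(0)\le C\log(8/|E|)$ for $0<|E|<4$. If $0<E\le2$, then:
\begin{enumerate}
\item[{\rm(a)}] $|\rho_{E'}(\gamma)|\le C\big(1+\sqrt{E/|E'|}\big)I_E(\gamma)$ for $\gamma\in\Z^2$ and $0<|E'|\le3$;
\item[{\rm(b)}] $|F_E(\gamma)|\ge E\big(\ell_E(\gamma)/(2\pi^2)-C\big)$ for $\gamma\in2\Z^2\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $a,b\in[0,\pi/2)$ by $\cos a=\tau$ and $\cos b=z/\tau$. Changing variables in \eqref{eq:F} gives
\begin{equation}\label{eq:rho}
\rho_E(\gamma)=\frac1{2\pi^2}\int_z^1\frac{\cos(ua)\cos(vb)}{\sin a\,\sin b}\,\frac{d\tau}\tau ,
\end{equation}
which yields the bound on $\rho_E(0)$.

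Let $z\le3/4$. We claim that an interval contained in $[\tau_0,2\tau_0]$ contributes at most $C(1+\|\gamma\|_{\tau_0})^{-1/2}$ to \eqref{eq:rho}. By the symmetry between $a$ and $b$, we may assume that $\tau\ge\sqrt z$ on it, so that $\sin b\ge1/2$. Use $a$ as the variable. It ranges over an interval of length $O(\tau_0)$, and the amplitude $(\cos^2a-z^2)^{-1/2}$ is monotone and at most $2/\tau_0$. In particular, the contribution is $O(1)$. The phases are $ua\pm vb(a)$, where
\[
|b'|=\frac{\tan a}{\tan b}\le\frac{2z}{\tau^2},\qquad
-b''=\frac{\sec^2a+(b')^2\sec^2b}{\tan b}\ge\frac z{\tau^3}.
\]
Van der Corput's lemma \cite[Ch.~VIII]{Stein} bounds the integral of $e^{i\phi}$ over an interval by $C/\min|\phi'|$ if $\phi'$ is monotone, and by $C/\min|\phi''|^{1/2}$; a monotone amplitude costs a constant times its maximum. If $\tau_0|u|\ge4z|v|/\tau_0$, the first bound gives $C/(\tau_0|u|)$. Otherwise the second gives $C(z|v|/\tau_0)^{-1/2}$. This proves the claim.

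(a) Summing over dyadic intervals gives $|\rho_{E'}(\gamma)|\le CI_{|E'|}(\gamma)$. If $|E'|\ge E$, then $I_{|E'|}\le I_E$. If $|E'|=\e E$ with $\e<1$, rescaling $\tau$ by $\sqrt\e$ gives
\[
I_{|E'|}(\gamma)\le\e^{-1/4}\int_{z\sqrt\e}^{1/\sqrt\e}(1+\|\gamma\|_\tau)^{-1/2}\,\frac{d\tau}\tau\le C\e^{-1/2}I_E(\gamma).
\]
Here we used that the integrand changes by a factor of at most $\sqrt B$ when $\tau$ changes by a factor $B\ge1$.

(b) For $\gamma\in2\Z^2$, the numbers $u,v$ are even and $u+v\in4\Z$. Thus
\[
\cos(ua)\cos(vb)=\cos\big(u(\tfrac\pi2-a)\big)\cos\big(v(\tfrac\pi2-b)\big)=1+O(\|\gamma\|_\tau^2).
\]
Also, $\int_z^1((\sin a\sin b)^{-1}-1)\,d\tau/\tau=O(1)$. By \eqref{eq:vee} and the claim, the set where $\|\gamma\|_\tau>1$ contributes $O(1)$ to \eqref{eq:rho}, and we get $\rho_E(\gamma)=\ell_E(\gamma)/(2\pi^2)+O(1)$. Now \eqref{eq:F} with $z=0$ shows that $F_0(\gamma)=0$, so $F_E(\gamma)=-\int_0^E\rho_{E'}(\gamma)\,dE'$. Since $\ell_{E'}\ge\ell_E$ for $E'\le E$, part (b) follows.
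\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:large}}\label{sec:proof}

\subsection{Proof Strategy}

We may assume $V\not\equiv0$. Write $M=M(V)$ and
\[
\wM=M\log(2+1/M).
\]
Thus $\wM\to0$ as $M\to0$, and $\wM\le C(1+M)$.

To show that $E\in\sigma(H)$, we show that $n_0(E,\theta)$ varies with $\theta$ by more than $V$ can compensate. Detecting this variation through Fourier coefficients is an idea of Dahlberg and Trubowitz \cite{DT}. The argument has three steps.

First, we bound $n_V-n_0$ using Cwikel's decomposition \cite{Cw}, in the form given by Hoang, Hundertmark, Richter and Vugalter \cite{HHRV}. This produces $L\log L$, a space familiar from Solomyak's eigenvalue bounds in the plane \cite{So}.

Second, we treat energies at distance at least $c/N$ from $0$ and $\pm4$. Near $0$, the logarithmic singularity of the density of states amplifies the effect of $V$. We recover this logarithm by combining many Fourier coefficients in a Riesz product. That device comes from discrepancy theory; see Hal\'asz \cite{Hal} and, for hyperbolic regions, Beck \cite{Beck}.

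Third, for $|E|\le c/N$ we need the exact value of $n_V$. We choose $\theta$ so that $\theta+\Lambda^\perp$ stays far from $\{\xi=0\}$, adapting the work of Davenport \cite{Dav} and Cassels \cite{Cas} on inhomogeneous minima of indefinite quadratic forms. At such $\theta$, an inequality of Zygmund type for lacunary sums (cf.\ \cite{ST}) controls the Birman--Schwinger operator, and $L\log L$ appears again.

\subsection{Counting Eigenvalues}

\begin{prop}\label{p:count}
There is an even function $w:\R\to[0,C]$, nonincreasing on $[0,\infty)$ and supported in $[-\frac12,\frac12]$, such that $N\int w\le C\wM$ and, for all $E$ and $\theta$,
\begin{equation}\label{eq:count}
|n_V(E,\theta)-n_0(E,\theta)|\le CM+\sum_{k\in\theta+\Lambda^\perp}w(\xi(k)-E).
\end{equation}
\end{prop}

\begin{proof}
At most $CM$ sites of $\Gamma$ have $|V_x|>1/128$ or $|V_x|\log(2+N|V_x|)>1$. Setting $V$ equal to zero there is a perturbation of rank at most $CM$, which accounts for the first term of \eqref{eq:count}. So we may assume that $\|V\|_\infty\le1/128$ and $\sum_\Gamma|V_x|\log(2+N|V_x|)\le M$.

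Put $\eta=M/(2N)\le1/2$ and $D=\Delta_\theta-E$. Let $f=|V|^{1/2}$ and $g=|D|^{-1/2}\one_{\{|D|>\eta\}}$. Write $f=\sum_if_i$ and $g=\sum_jg_j$, where $f_i=f\one_{[2^i,2^{i+1})}(f)$ and likewise for $g_j$. Split $fg=A_1+A_2$, with $A_1=\sum_{i+j\le-4}f_ig_j$. By orthogonality, $\|\sum_{i+j=n}f_ig_j\|\le2^{n+2}$, so $\|A_1\|\le1/2$. The matrix entries of $A_2$ between plane waves and sites vanish unless $|V_x|/|\xi(k)-E|\ge1/64$. Therefore
\[
d:=\operatorname{rank}\one_{\{|D|\le\eta\}}+16\|A_2\|_{\rm HS}^2\le\sum_{k\in\theta+\Lambda^\perp}w(\xi(k)-E),
\]
where
\[
w(y)=\one_{\{|y|\le\eta\}}+\frac{16}N\sum_{x\in\Gamma}\frac{|V_x|\,\one_{\{|y|\le64|V_x|\}}}{\max\{|y|,\eta\}} .
\]
At most $16\|A_2\|_{\rm HS}^2$ singular values of $A_2$ exceed $1/4$. So there is a subspace of the range of $g$, of codimension at most $d$ in $\Hi_\theta$, on which
\[
|\langle\psi,V\psi\rangle|\le\big\|fg|D|^{1/2}\psi\big\|^2\le\tfrac9{16}\langle\psi,|D|\psi\rangle .
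\]
Intersect it with the spectral subspaces $\{D>0\}$ and $\{D\le0\}$. The operator $D+V$ is positive definite on the first intersection and negative definite on the second. Hence $|n_V-n_0|\le d$. Finally, $w\le1+32/\log2$, and
\[
N\int w\le M+32\sum_{x\in\Gamma}|V_x|\Big(1+\log_+\frac{128N|V_x|}M\Big)\le C\wM.\qedhere
\]
\end{proof}

\subsection{Energies Away from the Critical Values}

\begin{prop}\label{p:bulk}
Let $\kappa>0$. If $E\in(0,4)\setminus\sigma(H)$ and $K:=N\min\{E,4-E\}\ge\kappa$, then $K^{1/4}\le C_\kappa\wM$.
\end{prop}

\begin{proof}
Let $R(\theta)=\sum_{\gamma\in\Lambda}\widehat R(\gamma)e^{i\theta\cdot\gamma}$ be a nonnegative trigonometric polynomial with $\widehat R(0)=1$. The image of the measure $(1+R)\,dk$ under $\xi$ has density
\[
d_R(E')=\rho_{E'}(0)+\sum_\gamma\widehat R(\gamma)\rho_{E'}(\gamma).
\]
Suppose that, for some $D\ge1$,
\begin{equation}\label{eq:D}
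d_R(E')\le D\big(1+\sqrt{E/|E'|}\big)\qquad\text{for }|E'-E|\le\tfrac12 .
\end{equation}
Since $n_V(E,\cdot)$ is constant, it is orthogonal to $R-1$. Integrating \eqref{eq:count} against $R+1$, and using that $R$ is $\Lambda^\perp$-periodic, we get
\begin{equation}\label{eq:test}
\begin{split}
N\sum_{\gamma\ne0}\widehat R(\gamma)F_E(\gamma)&=\int(R-1)(n_0-n_V)\,d\theta\\
&\le CM+N\int w(E'-E)\,d_R(E')\,dE'\le CD\wM .
\end{split}
\end{equation}
In the last step, the range $|E'|\le E/2$ is handled by $E\,w(E/2)\le\int w$. It remains to choose $R$.

By Lemma~\ref{l:dos}(b), there is an absolute constant $X_0\ge1$ such that
\begin{equation}\label{eq:cusp}
|F_E(2\gamma)|\ge\tfrac1{40}E\,\ell_E(2\gamma)\quad\text{if }0<E\le2,\ \gamma\ne0\text{ and }\ell_E(2\gamma)\ge X_0 .
\end{equation}
Put $J=\log(1/z)$.

\medskip
\noindent\textbf{Case 1: $J\le X_0$.} Here $z\asymp1$, $m(\gamma)\asymp|\gamma|$ and $Nr^2\ge K/4$. By Minkowski's theorem, $\Lambda$ has a nonzero vector of length at most $2\sqrt N$. By Lemma~\ref{l:caps}, a suitable multiple $\gamma$ of it, with $|\gamma|\le C_\kappa\sqrt N$, satisfies
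\[
N|F_E(\gamma)|\ge c_\kappa(Nr^2)^{1/4}.
\]
Take $R=1\pm\cos(\theta\cdot\gamma)$, with the sign of $F_E(\gamma)$. As $R\le2$, we have $d_R(E')\le3\rho_{E'}(0)$, so \eqref{eq:D} holds with $D=C$. Now \eqref{eq:test} gives the result.

\medskip
\noindent\textbf{Case 2: $J>X_0$.} Here $E<2$ and $K=NE$. Put $S=\sqrt{2Nz}=\sqrt{K/2}$. To each $\gamma\in\Lambda\setminus\{0\}$ attach the interval
\[
\II(\gamma)=\{t\in[-J,0]:\|\gamma\|_{e^t}\le S\}.
\]
Only finitely many of these are nonempty. They cover $[-J,0]$ by Minkowski's theorem, because $\Lambda$ has covolume $2N$ in the $(u,v)$-plane and each box $\{\|\cdot\|_\tau\le S\}$ has area $8N$. If $\II(\gamma)\ne\emptyset$, then \eqref{eq:vee} gives
\begin{equation}\label{eq:length}
|\II(\gamma)|\le2\log\frac S{m(\gamma)},\qquad I_E(n\gamma)\le I_E(\gamma)\le|\II(\gamma)|+C_\kappa\quad(n\ge1).
\end{equation}

\noindent\textbf{Claim.} If $\II(\gamma)\neq\emptyset$, there is an integer $1\le n\le C$ with
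\[
N|F_E(n\gamma)|\ge c_\kappa K^{1/4}(1+|\II(\gamma)|).
\]

To see this, write $m=m(\gamma)$. If $2m\ge e^{-X_0}$, Lemma~\ref{l:caps} provides a bounded $n$ with $N|F_E(n\gamma)|\ge cS^{1/2}(S/m)^{3/2}$, and we use \eqref{eq:length}. Otherwise put $X=\min\{J,\log(1/(2m))\}\ge X_0$. By \eqref{eq:vee} we have $\ell_E(2\gamma)\ge X$, so $N|F_E(2\gamma)|\ge KX/40$ by \eqref{eq:cusp}. On the other hand, $1+|\II(\gamma)|\le1+2X+2\log_+(2S)\le C_\kappa K^{3/4}X$. This proves the claim.

\medskip
Let $A\ge1$ be a large constant depending only on $\kappa$. Enlarge each nonempty $\II(\gamma)$ by $A$ on both sides. By Vitali's covering lemma, some disjoint enlarged intervals have total length at least $J/3$. Call the corresponding vectors $\gamma^{(1)},\dots,\gamma^{(l)}$, ordered so that the intervals $\II(\gamma^{(j)})=[\alpha_j,\beta_j]$ satisfy $\alpha_{j+1}\ge\beta_j+2A$. Then
\[
\frac J{6A}\le W:=\sum_{j=1}^l(1+\beta_j-\alpha_j)\le J+1.
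\]
Take $n_j$ from the claim, let $\e_j$ be the sign of $F_E(n_j\gamma^{(j)})$, and set
\[
R(\theta)=\prod_{j=1}^l\big(1+\e_j\cos(n_j\theta\cdot\gamma^{(j)})\big).
\]

Expand the product into exponentials. Consider a term that involves at least two of the cosines, with smallest index $i$ and largest index $j$. Its frequency $\gamma$ is a signed sum of some of the vectors $n_h\gamma^{(h)}$, $i\le h\le j$. The coordinates of $\gamma^{(h)}$ satisfy $|u_h|\le Se^{-\beta_h}$, with equality if $\beta_h<0$, and $z|v_h|\le Se^{\alpha_h}$, with equality if $\alpha_h>-J$. As the $n_h$ are bounded, for large $A$ the coordinates of $\gamma$ satisfy $|u|\ge\frac12Se^{-\beta_i}$ and $z|v|\ge\frac12Se^{\alpha_j}$. Therefore
\[
m(\gamma)\ge\sqrt{z|uv|}\ge\tfrac12Se^{A(j-i)}.
\]
In particular $\gamma\ne0$, so $\widehat R(0)=1$. For large $A$, Lemma~\ref{l:caps} and \eqref{eq:vee} give
\[
N|F_E(\gamma)|\le CK^{1/4}e^{-3A(j-i)/2},\qquad I_E(\gamma)\le C_\kappa e^{-A(j-i)/2}.
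\]
The coefficients of all such terms with given $i<j$ have absolute sum $2^{j-i-1}$. Since $l\le W$, we can fix $A$ so that
\[
N\sum_{\gamma\ne0}\widehat R(\gamma)F_E(\gamma)\ge K^{1/4}\big(c_\kappa W-Ce^{-A}l\big)\ge c_\kappa'K^{1/4}J .
\]
Likewise, \eqref{eq:length} and $I_E(0)=J$ give $\sum_\gamma|\widehat R(\gamma)|I_E(\gamma)\le C_\kappa J$. By Lemma~\ref{l:dos}(a), \eqref{eq:D} holds with $D=C_\kappa J$. The factor $J$ now cancels in \eqref{eq:test}, and the proof is complete.
\end{proof}

\subsection{The Center of the Spectrum}

In this subsection we parametrize $\T^2$ by $k(s,t)=(s+t,\pi+s-t)$, so that
\[
\xi(k)=-4\sin s\,\sin t,\qquad e^{ik\cdot x}=(-1)^{x_2}e^{i(su+tv)}.
\]
The point $k$ determines $(s,t)$ modulo the lattice generated by $(\pi,\pm\pi)$.

\begin{lemma}\label{l:theta}
There is an absolute constant $c_1>0$ such that, for every $\Lambda$, some $\theta\in\T^2$ satisfies
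\begin{equation}\label{eq:good}
|u\sin s|+|v\sin t|\ge c_1\quad\text{for all }k(s,t)\in\theta+\Lambda^\perp\text{ and }\gamma\in\Lambda\setminus\{0\}.
\end{equation}
For such $\theta$, the operator $\Delta_\theta$ is invertible. If $\Lambda$ is even, then $n_0(0,\theta)=N/2$. If not, there are two such $\theta$ with different values of $n_0(0,\theta)$.
\end{lemma}

\begin{proof}
Taking $\gamma=(N,\pm N)$ in \eqref{eq:good} shows that $\xi\neq0$ on $\theta+\Lambda^\perp$. If $\Lambda$ is even, then $(\pi,\pi)\in\Lambda^\perp$. Translation by this point reverses the sign of $\xi$, so $n_0(0,\theta)=N/2$.

If $\Lambda$ is even, put $u_*=v_*=1$. Otherwise, let $\gamma_*$ minimize $|uv|$ among the vectors of $\Lambda$ whose coordinates $u,v$ are odd, and let $u_*,v_*$ be its coordinates. In both cases, no $\gamma\in\Lambda\setminus\{0\}$ has $|u|<|u_*|$ and $|v|<|v_*|$. Indeed, in the second case such a $\gamma$ would have even coordinates. Then $\gamma_*\pm\gamma$ would have odd coordinates, and the product of their values of $|uv|$ would be $(u_*^2-u^2)(v_*^2-v^2)<u_*^2v_*^2$, contrary to minimality.

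Consider the minimal elements $(\alpha,\beta)$ of $\{(|u|,|v|):\gamma\in\Lambda\setminus\{0\}\}$ in the coordinatewise order. For each $X>0$, at most two of them have $\alpha\in[X,2X)$. Otherwise two would be represented by vectors with $X\le u<u'<2X$, $|v|>|v'|$ and $vv'\ge0$, and the difference of these vectors would contradict the minimality of the first. The same holds for $\beta$. Hence the vectors
\[
y=(\alpha/|u_*|,\ \pm\beta/|v_*|)
\]
satisfy $|y|_\infty\ge1$, and at most eight of them have $|y|_\infty\in[X,2X)$.

Put $B=2^9$ and $c=\frac14B^{-2}$. We construct $\zeta\in[0,\frac12]^2$ with $\dist(\zeta\cdot y,\pi\Z)\ge c$ for all these $y$. It will be the common point of nested closed squares $Q_i$ of side $\frac12B^{-i}$, starting from any $Q_1\subset[0,\frac12]^2$. Given $Q_i$, divide it into $B^2$ equal squares. At most $72$ vectors $y$ have $B^{i-1}\le|y|_\infty<B^i$. For each of them, $\zeta\cdot y$ varies by at most $1$ on $Q_i$, so the forbidden points lie in a single strip. The width of the strip, measured along the larger coordinate of $y$, is at most $2cB^{1-i}=\frac12B^{-i-1}$. Thus it meets at most $4B$ of the small squares. As $288B<B^2$, some small square avoids all the strips, and we take it as $Q_{i+1}$.

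Put $s_0=\zeta_1/|u_*|$ and $t_0=\zeta_2/|v_*|$, and let $\theta$ be any of the four points $k(\pm s_0,\pm t_0)$. If $k(s,t)\in\theta+\Lambda^\perp$ and $\gamma$ represents a minimal element, then $\dist(su+tv,\pi\Z)\ge c$. Reducing $s$ and $t$ modulo $\pi$ gives \eqref{eq:good} with $c_1=2c/\pi$ for these $\gamma$, and hence for all $\gamma\in\Lambda\setminus\{0\}$.

Finally, suppose that $\Lambda$ is not even. Writing the elements of $\Lambda^\perp$ as $(a+b,a-b)$, we have
\[
N-2n_0(0,k(s,t))=\sum_{\Lambda^\perp}\sgn\sin(a+s)\,\sgn\sin(b+t)
\]
at our four points. The alternating sum of these four numbers is
\[
\sum_{\Lambda^\perp}\big[\sgn\sin(a+s_0)-\sgn\sin(a-s_0)\big]\big[\sgn\sin(b+t_0)-\sgn\sin(b-t_0)\big].
\]
A term is nonzero only if $|a-\pi i|<s_0$ and $|b-\pi j|<t_0$ for some integers $i,j$, and then it equals $4(-1)^{i+j}$. In that case $au_*+bv_*\in2\pi\Z$ is within distance $1$ of $\pi(iu_*+jv_*)$. As $u_*$ and $v_*$ are odd, $i+j$ is even. So all terms are nonnegative, and the term $a=b=0$ equals $4$. The four counts therefore cannot all be equal.
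\end{proof}

\begin{prop}\label{p:center}
If $\theta$ satisfies \eqref{eq:good} and $M<1$, then
\[
\big\|\,|V|^{1/2}\Delta_\theta^{-1}|V|^{1/2}\big\|\le C\wM .
\]
Consequently, there is an absolute constant $c_2>0$ such that, if $M(V)\le c_2$ and $0\notin\sigma(H)$, then $\Lambda$ is even and $0$ has label $N/2$.
\end{prop}

\begin{proof}
Choose a real, even, smooth $\varphi$, supported in $\frac12\le|y|\le2$, with $\sum_{j\in\Z}\varphi(2^jy)^2=1$ for $y\ne0$. For $j\ge0$, let $P_j$ be the Fourier multiplier $\varphi(2^j\sin s)$ on $\Hi_\theta$. Then $\sum_jP_j^2=1$. The Fourier coefficients of $\varphi(2^j\sin s)$ are $O(2^{-j}(1+2^{-j}|n|)^{-2})$, so the $P_j$ are uniformly bounded in the supremum norm. We discard those $j$ with $P_j=0$.

\medskip
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:LP}
|\langle f,\Delta_\theta^{-1}f\rangle|\le C\sum_j\|P_jf\|_{\ell^1(\Gamma)}^2,\qquad f\in\Hi_\theta .
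\end{equation}
Fix an even smooth $\chi$ that equals $0$ on $[-\frac12,\frac12]$ and $1$ outside $(-1,1)$. For $0<\tau\le1$ put $h_\tau(t)=\chi(\tau^{-1}\sin t)/\sin t$. Its Fourier coefficients satisfy
\begin{equation}\label{eq:h}
|\widehat h_\tau(n)|\le C(1+\tau|n|)^{-2}.
\end{equation}
Indeed, $h_\tau$ is odd, $|h_\tau|\le C/|\sin t|$ and $|h_\tau'|\le C/\sin^2t$. Split $\int h_\tau(t)\sin(nt)\,dt$ at $|\sin t|=1/|n|$. Using $|\sin nt|\le|n\sin t|$ on one part and integrating by parts on the other, we see that the integral is bounded. The decay follows from $\|h_\tau''\|_1\le C\tau^{-2}$.

Put $\delta_j=2^{-j-1}$. Let $\tau_j$ be the smallest value of $|\sin t|$ among the points $k(s,t)\in\theta+\Lambda^\perp$ with $|\sin s|\le4\delta_j$. On the range of $P_j$, the operator $\Delta_\theta^{-1}$ agrees with the multiplier $-\frac14h_{\delta_j}(s)h_{\tau_j}(t)$. By \eqref{eq:h}, this multiplier acts as convolution on $\Z^2$ with a kernel $G_j$ satisfying
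\[
|G_j(x)|\le C(1+\delta_j|u|)^{-2}(1+\tau_j|v|)^{-2}.
\]
Apply \eqref{eq:good} at a point where $\tau_j$ is attained. This gives $4\delta_j|u|+\tau_j|v|\ge c_1$ on $\Lambda\setminus\{0\}$, so $\Lambda$ is uniformly separated in the coordinates $(\delta_ju,\tau_jv)$. Hence $\sum_{\gamma\in\Lambda}|G_j(x+\gamma)|\le C$ for every $x$. It follows that $|\langle P_jf,\Delta_\theta^{-1}P_jf\rangle|\le C\|P_jf\|_1^2$, and summing over $j$ gives \eqref{eq:LP}.

\medskip
\noindent\textbf{Step 2.} By duality, $(\sum_j\|P_jf\|_1^2)^{1/2}=\langle g,f\rangle$ for a function
\[
g=\sum_ja_jP_j\phi_j,\qquad a_j\ge0,\quad\sum_ja_j^2\le1,\quad\phi_j\in\Hi_\theta,\quad\|\phi_j\|_\infty\le1.
\]
We show, following Azuma's argument \cite{Az}, that every such $g$ satisfies
\begin{equation}\label{eq:gauss}
\frac1N\sum_{x\in\Gamma}e^{c|g_x|^2}\le2 .
\end{equation}
Let $\mathbb E$ denote the mean value of an almost periodic function on $\Z^2$. Put $Y_j=\re((-1)^{x_2}P_j\phi_j)$, so that $|Y_j|\le C$. This is a finite linear combination of characters. Translation by $(1,1)$ multiplies each of them by a number $e^{\pm2is}$ with
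\[
2^{-j}\le\dist(2s,2\pi\Z)\le2\pi\,2^{-j}.
\]
Restrict $j$ to one residue class modulo $3$. Since $2\pi/7<1$, a product of the $Y_j$ over a nonempty set of such indices contains no trivial character, and so it has mean zero. Multiply the convexity inequalities
\[
e^{\lambda a_jY_j}\le\cosh(C\lambda a_j)+C^{-1}Y_j\sinh(C\lambda a_j)
\]
and take means. For $Y=\sum a_jY_j$ we obtain $\mathbb E\,e^{\lambda Y}\le e^{C^2\lambda^2/2}$ for all real $\lambda$. Integrating against a Gaussian in $\lambda$ gives $\mathbb E\,e^{cY^2}\le2$. The same holds with imaginary parts in place of real parts. Combining the six resulting bounds by H\"older's inequality gives $\mathbb E\,e^{c|g|^2}\le2$ with a smaller $c$. As $|g|$ is periodic, this is \eqref{eq:gauss}.

\medskip
\noindent\textbf{Step 3.} Let $f=|V|^{1/2}\psi$ with $\|\psi\|=1$. By the first two steps and the Cauchy--Schwarz inequality, $|\langle f,\Delta_\theta^{-1}f\rangle|\le C\sum_\Gamma|V_x||g_x|^2$. Use Young's inequality $ab\le a\log(1+a/\e)+\e e^b$ with $\e=M/N$, together with \eqref{eq:gauss}. This gives
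\[
c\sum_{x\in\Gamma}|V_x||g_x|^2\le\sum_{x\in\Gamma}|V_x|\log\Big(1+\frac{N|V_x|}M\Big)+2M\le C\wM,
\]
which proves the norm bound.

When this norm is less than $1$, the operator $\Delta_\theta+\lambda V$ is invertible for all $0\le\lambda\le1$, so $n_V(0,\theta)=n_0(0,\theta)$. The last assertion now follows from Lemma~\ref{l:theta}.
\end{proof}

We can now assemble the proofs. Averaging \eqref{eq:count} over $\theta$ shows that the label $n$ of an energy $E\notin\sigma(H)$ satisfies
\begin{equation}\label{eq:label}
|n-NF_E(0)|\le CM+N\int w(E'-E)\rho_{E'}(0)\,dE'.
\end{equation}
By Lemma~\ref{l:dos}, the right side is at most $C\wM$ if $|E|\ge1$. For every $E$ it is at most $C(1+M)\log(2N)$, as one sees by using $w\le C$ on the range $|E'|\le1/N$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We fix a small absolute constant $\kappa\in(0,1)$, and then take $c_0$ small in terms of $\kappa$. Let $E\ge0$ lie outside $\sigma(H)$. By Proposition~\ref{p:bulk}, either $E>4-\kappa/N$ or $E<\kappa/N$. In the first case, \eqref{eq:label} bounds the label by $C(\kappa+\wM)<1$, so $E$ lies above the spectrum. In the second case, $M(V-E)\le C(M(V)+\kappa)\le c_2$. Proposition~\ref{p:center}, applied to $V-E$, shows that $\Lambda$ is even and that $E$ has label $N/2$. Negative energies are symmetric. Thus every gap lies in $(-1/N,1/N)$, has label $N/2$, and forces $\Lambda$ to be even.
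\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
The first assertion is Proposition~\ref{p:bulk} with $\kappa=1$. Put $K=C(1+M)^4$, with the constant of that assertion. There are never more than $N$ components, so we may assume $K\le N$. Every $E\notin\sigma(H)$ satisfies $|E|\le K/N$ or $|E|\ge4-K/N$. By \eqref{eq:label} and Lemma~\ref{l:dos}, its label is within $CK\log(2N)$ of $0$, $N/2$ or $N$. Distinct gaps have distinct labels, and the bound follows.
\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}\label{sec:sharp}

\subsection{Even Lattices}

If $N$ is bounded, any periodic potential whose values are $0$, $9$ and $18$ will do. So let $N$ be large. We open a gap with a potential of checkerboard type, and then place a band inside that gap.

\medskip
\noindent\textbf{Case 1: $\Lambda$ contains none of $(1,\pm1)$, $(2,0)$, $(0,2)$.} Label the even sites by $(i,j)=(u/2,v/2)\in\Z^2$. In these coordinates $\Lambda$ has index $N/2$ and has no nonzero vector with $|i|,|j|<2$. Choose a maximal pair of integers $L_1,L_2\ge2$ such that it has no nonzero vector with $|i|<L_1$ and $|j|<L_2$. By maximality, it contains vectors $(L_1,j)$ and $(i,L_2)$ with $|j|<L_2$ and $|i|<L_1$. Their determinant lies in $(0,2L_1L_2)$, so $L_1L_2\ge N/4$. Put $l_\nu=\lfloor L_\nu/2\rfloor$ for $\nu=1,2$. Then $l_1l_2\ge N/36$, and the sites of $Q=[0,2l_1)\times[0,2l_2)$ are distinct modulo $\Lambda$.

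If $\psi\in\Hi_\theta$ is supported on even sites, write $\psi=(-1)^{i+j}\phi(i,j)$. The values of $\Delta\psi$ are then, up to sign, the mixed differences
\[
\partial\phi(i,j)=\phi(i+1,j+1)-\phi(i+1,j)-\phi(i,j+1)+\phi(i,j).
\]

\noindent\textbf{Claim.} There is a periodic function $U$ on the even sites, with $\|U\|_\infty\le C/N^2$, such that for every $\theta$ the operator $\Delta_\theta^2+U$, acting on functions supported on even sites, is invertible and has exactly one negative eigenvalue.

\begin{proof}[Proof of Claim]
For a small constant $\delta\le1/4$, define the sets of integers
\[
B_\nu=\{i:0\le i\le l_\nu/2\},\qquad Y_\nu=\{i:|i-l_\nu|\le\delta l_\nu\}.
\]
Put $Y=Y_1\times Y_2$ and $B=\{(i,j)\in Q:i\in B_1\text{ or }j\in B_2\}$. Let $U=-U_0$ on $Y$, $U=C_2U_0$ on $B$, and $U=0$ on the rest of the cell, where $U_0=C_1/(l_1l_2\#Y)$. The absolute constants $C_1$, $C_2$ and $\delta$ are chosen below. Since $\#Y\ge\delta^2l_1l_2$, we have $\|U\|_\infty\le C/N^2$.

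Let $\phi$ be the product of the tents $(1-2|i-l_1|/l_1)_+$ and $(1-2|j-l_2|/l_2)_+$, and extend the corresponding $\psi$ to an element of $\Hi_\theta$. Then $\phi=0$ on $B$, $\phi\ge1/4$ on $Y$, and $\|\partial\phi\|^2\le C/(l_1l_2)$. Fixing $C_1$ large, we obtain a negative eigenvalue, bounded away from zero uniformly in $\theta$.

For general $\phi$, let $\Pi_\nu$ denote averaging of the $\nu$th variable over $B_\nu$, and put $\Phi=(1-\Pi_1)(1-\Pi_2)\phi$. Since $\#Y_\nu\le2\#B_\nu$, we have $\|\phi-\Phi\|_{\ell^2(Y)}\le C\|\phi\|_{\ell^2(B)}$. For $(i,j)\in Y$, telescoping gives
\[
\Phi(i,j)=\sum_{0\le i'<i}\ \sum_{0\le j'<j}\alpha(i',j')\,\partial\phi(i',j'),
\]
with weights $\alpha(i',j')\in[0,1]$ that do not depend on $(i,j)$. This sum differs from the one for $\Phi(l_1,l_2)$ in at most $C\delta l_1l_2$ terms. So, on the hyperplane $\Phi(l_1,l_2)=0$,
\[
U_0\|\phi\|_{\ell^2(Y)}^2\le CC_1\delta\,\|\partial\phi\|_{\ell^2(Q)}^2+C_2U_0\|\phi\|_{\ell^2(B)}^2
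\]
for a suitable absolute $C_2$. Choose $\delta$ with $CC_1\delta\le1$. Then $\Delta_\theta^2+U$ is nonnegative on this hyperplane, so its second eigenvalue is nonnegative. Adding a sufficiently small positive constant to $U$ proves the claim.
\end{proof}

Put $\mu=2\|U\|_\infty^{1/2}\le C/N$. Let $V=U/\mu$ on even sites and $V=-\mu$ on odd sites. The form of $H_\theta+\mu/2$ is positive definite on functions supported on even sites, and negative definite on functions supported on odd sites. So $-\mu/2$ lies outside $\sigma(H)$ and has label $N/2$. The Schur complement of the odd block of $H_\theta$ is $(\Delta_\theta^2+U)/\mu$. So $0$ lies outside $\sigma(H)$ and has label $N/2-1$. These are two distinct gaps.

\medskip
In the remaining cases we use two domain walls per period. Let $\mu=C_1/N<1$, with $C_1$ a large constant. We arrange that $\|V\|_\infty=\mu$ and that $H^2-\mu^2$ decomposes into a compact family of matrices, each having exactly two negative eigenvalues. Then, for some $\mu'<\mu$, the spectrum of $H$ meets $[-\mu',\mu']$ and misses $\{\mu'<|E|<\mu\}$. It also contains points within $\mu$ of both $4$ and $-4$, so it has at least three components. Below, $\Delta_1$ is the adjacency operator of $\Z$, and $f$ is a fixed smooth function supported in $[-\frac1{10},\frac1{10}]$ and equal to $1$ near $0$.

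\medskip
\noindent\textbf{Case 2: $(2,0)\in\Lambda$, or symmetrically $(0,2)\in\Lambda$.} Here $\Lambda\subset\Z\times q\Z$ with $q=N/2$. Let $\chi:\Z\to\{\pm1\}$ be $q$-periodic, with two sign changes per period, at least $q/3$ apart. Put $V_x=\mu(-1)^u\chi(x_2)$. The operator $H$ sends $e^{ik_1x_1}(1\pm i(-1)^u)\phi(x_2)$ to $e^{ik_1x_1}(1\mp i(-1)^u)[D_\pm\phi](x_2)$, where $D_\pm=2\cos k_1+\Delta_1\pm i\mu\chi$. So $H^2$ decomposes into the Floquet fibers of the operators $D_\pm^*D_\pm$. On each fiber,
\[
\|D_\pm\phi\|^2-\mu^2\|\phi\|^2=\|(2\cos k_1+\Delta_1)\phi\|^2\mp2\mu\sum_y(\chi_{y+1}-\chi_y)\im(\overline{\phi_y}\phi_{y+1}).
\]
This form is nonnegative when $\phi$ vanishes at the two sites $y_0$ with $\chi_{y_0+1}\ne\chi_{y_0}$. So it has at most two negative eigenvalues. Choose $\alpha\in[1/q,\pi-1/q]$ with $|2\cos k_1+2\cos\alpha|\le q^{-2}$. On $\phi_y=e^{\pm i\alpha y}f((y-y_0)/q)$, with the appropriate sign, the form is at most $Cq^{-1}\sin^2\alpha-4\mu\sin\alpha<0$. The two test functions have separated supports, so there are exactly two negative eigenvalues.

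\medskip
\noindent\textbf{Case 3: $(1,1)\in\Lambda$, or symmetrically $(1,-1)\in\Lambda$.} Here $\Lambda=\{\gamma:v\in N\Z\}$. Put $V_x=W_v$, where $W_y=\mu(-1)^y\sgn\sin(2\pi y/N)$ and $\sgn0=0$. Then $H$ decomposes into the operators $t\Delta_1+W$ with $|t|\le2$. On each Floquet fiber, $\|(t\Delta_1+W)\phi\|^2-\mu^2\|\phi\|^2$ equals
\[
t^2\|\Delta_1\phi\|^2+\sum_{y_0\in\{0,N/2\}}\Big(2tW_{y_0+1}\re\big(\overline{\phi_{y_0}}(\phi_{y_0+1}-\phi_{y_0-1})\big)-\mu^2|\phi_{y_0}|^2\Big).
\]
This is nonnegative when $\phi_0=\phi_{N/2}=0$. On $\phi_{y_0+y}=(\cos\frac{\pi y}2\pm\sin\frac{\pi y}2)f(y/N)$, with the appropriate sign, it is at most $Ct^2/N-4|t|\mu-\mu^2<0$. Again there are exactly two negative eigenvalues. This completes the proof of part (1).\qed

\subsection{Potentials of a Given Height}

Let $N=p^2$, let $C_1$ be a large constant, and suppose that $e^{4C_1}/N\le h\le1$. Put
\[
l=\Big\lceil\big(C_1/(h\log(Nh))\big)^{1/2}\Big\rceil .
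\]
Then $hl^2\le1$, so $p/l\ge\sqrt{Nh}\ge e^{2C_1}$ and $hl^2\log(p/l)\ge C_1/2$. Let $S$ be a square of $l\times l$ sites, and let $S'$ be its translate by $(\lfloor p/2\rfloor,0)$. Let $V$ be the $(p,p)$-periodic extension of $h(\one_S-\one_{S'})$. Then $M(V)\le2$ if $l=1$, and $M(V)\le16C_1$ otherwise.

On $\Hi_\theta$, the form of $4-H_\theta$ is
\[
\|\nabla\psi\|^2-h\|\psi\|_{\ell^2(S)}^2+h\|\psi\|_{\ell^2(S')}^2 .
\]
If $\sum_S\psi_x=0$, the Poincar\'e inequality on $S$ gives $\|\psi\|_{\ell^2(S)}^2\le l^2\|\nabla\psi\|^2$, so the form is nonnegative. On the other hand, take $\psi$ equal to $1$ within distance $l$ of the center of $S$, equal to $0$ beyond distance $p/8$, and linear in the logarithm of the distance in between, and extend it to an element of $\Hi_\theta$. On this function the form is at most $C/\log(p/l)-hl^2$, which is negative for large $C_1$.

So every $H_\theta$ has exactly one eigenvalue above $4$. By symmetry, it has exactly one below $-4$. By compactness, the top and bottom bands are separated from the remaining bands, which lie in $[-4,4]$. This proves part (2).\qed

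\end{document}
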